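\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,dsfont}
\usepackage[leqno]{amsmath}
\usepackage[left=2.9cm,right=2.9cm,top=3.4cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Ob}{\mathsf{Ob}\,}
\newcommand{\im}{\mathsf{Im}\,}
\newcommand{\pr}{\mathsf{pr}}
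\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Muk}{\mathsf{Muk}}
\newcommand{\hres}{\mathsf{hres}}
\def\Ai{$A_\infty$}

\begin{document}

\title{A short proof of the Morita invariance of\\ Categorical Enumerative Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amorim and Tu showed that the Categorical Enumerative Invariants (CEI) of a Calabi--Yau \Ai-category do not depend on the unital cyclic model used to compute them, and are therefore Morita invariant. We give an elementary proof of their theorem, in its full generality. We show that any two unital cyclic models are full subcategories of a third, with no change to their operations or pairings. The graph sums defining their CEI then agree term by term. The argument is the same in both parities and involves no families of field theories.
\end{abstract}

\section{Introduction}

Fix a field $\K$ of characteristic zero. Consider a small $\Z/2\Z$-graded \Ai-category $\CC$ over $\K$ with the following property:
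\begin{quote}
($\dagger$) $\CC$ is unital, proper and smooth, and its Hodge-to-de-Rham spectral sequence degenerates.
\end{quote}
When $\CC$ carries a cyclic pairing of parity $d$ and a splitting $s$ of its non-commutative Hodge filtration, the work of Costello \cite{Cos2} and C\u{a}ld\u{a}raru--Tu \cite{CT} produces numbers
\[
\langle \alpha_1u^{k_1},\ldots,\alpha_nu^{k_n}\rangle^{\CC,s}_{g,n}\in\K,
\qquad \alpha_j\in HH_\bullet(\CC)[d],\quad k_j\geq 0,\quad 2g-2+n>0,
\]
known as {\sl Categorical Enumerative Invariants (CEI)}.

The categories of mirror symmetry are usually given only up to Morita equivalence, and with a Calabi--Yau structure in place of a cyclic pairing. To define their CEI one has to choose a cyclic model, and then prove that the choice does not matter. This was done by Amorim and Tu \cite{AT}. Theirs is the only proof we know of, and it is the one on which recent work such as \cite{ST,CFT} relies. The purpose of this paper is to give a simpler one.

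\subsection{Main results}

Write $\tw^\pi\CC$ for the split-closed triangulated envelope of $\CC$. Following \cite{AT}, let $\cM^d_\CC$ be the set of pairs $(\omega,s)$ in which
\begin{itemize}
\item[--] $\omega\in HH_\bullet(\CC)$ is a weak Calabi--Yau structure of parity $d$,
\item[--] $s$ is a splitting of the non-commutative Hodge filtration,
\item[--] the series $\langle\one_X,s(\omega)\rangle_\hres\in\K[[u]]$ is constant for all $X$ in some split-generating subcategory of $\tw^\pi\CC$.
\end{itemize}
A \emph{cyclic model} of $(\omega,s)$ is a minimal, unital, cyclic \Ai-category $\cA$ together with a Morita equivalence $G:\cA\to\tw^\pi\CC$ under which the trace of $\cA$ corresponds to $s(\omega)$. These notions are spelled out in Section~\ref{sec:cy}. The theorem to be proved is \cite[Theorem 1.1]{AT}, together with the two assertions that give it a meaning.

\begin{thm}[Amorim--Tu]\label{thm:main}
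Let $\CC$ and $\DD$ satisfy $(\dagger)$, let $d\in\Z/2\Z$, and let $2g-2+n>0$.
\begin{itemize}
\item[(a)] Every $(\omega,s)\in\cM^d_\CC$ has a cyclic model.
\item[(b)] All cyclic models of $(\omega,s)$ have the same CEI. These therefore define a function
\[
F^\CC_{g,n}:\cM^d_\CC\times HH_\bullet(\CC)[d][[u]]^{\otimes n}\to\K .
\]
\item[(c)] A quasi-equivalence $f:\tw^\pi\CC\to\tw^\pi\DD$ sends $\cM^d_\CC$ to $\cM^d_\DD$, and
\[
F^\CC_{g,n}=F^\DD_{g,n}\circ f_* .
\]
\end{itemize}
\end{thm}

Most of the content is in (b). We deduce it from the following statement, in which no field theory appears.

\begin{thm}\label{thm:common}
Given two cyclic models $(\cA_0,G_0)$ and $(\cA_1,G_1)$ of $(\omega,s)$, there is a cyclic model $(\cB,G)$ with $\Ob\cB=\Ob\cA_0\sqcup\Ob\cA_1$, whose operations, pairing and functor restrict on $\Ob\cA_i$ to exactly those of $(\cA_i,G_i)$.
\end{thm}

\subsection{Strategy of the proof}

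In \cite{AT}, two models are compared through a cyclic \Ai-isomorphism, obtained from unital versions of the theorems of Darboux and Moser. The ribbon graph operations are not natural for such an isomorphism. It is therefore converted into a pseudo-isotopy, and the field theory, the associated Lie algebras and their trivializations are all constructed again in families. For odd $d$ the isomorphism may not exist, and a further theorem on tensor products with a Clifford algebra is used to reduce to even $d$.

Theorem~\ref{thm:common} makes all of these steps unnecessary, because the ribbon graph operations \emph{are} natural for inclusions of full subcategories. We prove it, together with the existence of models, in three steps. First we fill in the morphisms between $\cA_0$ and $\cA_1$ by the usual induction for minimal models. Next we represent the Calabi--Yau structure by a cocycle that agrees with a trace $\tau$ on each $\cA_i$ and on all words containing a unit. Finally we use the fact that, in the presence of units, cyclicity amounts to the equations $\tau\m_n=0$ for $n\geq3$. We achieve these one arity at a time, by two explicit changes of coordinates which are trivial on the $\cA_i$.

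Several of the ingredients have a history. Comparing two objects by placing them inside a larger one is the linking construction of Morita theory \cite{BGR}; Seidel \cite[Section 10a]{Sei} doubles objects in this way to compare Fukaya categories defined by different perturbation data. Invariance of CEI under full inclusions is \cite[Proposition 5.1]{AT}, where it is applied to a union of two generating sets in order to vary the generators. We reprove it by passing the inclusion through the graph sum, in the spirit of \cite[Appendix B]{AT}. The existence of cyclic minimal models is due to Kontsevich--Soibelman \cite{KS} (see also \cite{CL}), and units are treated in \cite{Dav,AT}. Our first step is a relative form of Kadeishvili's induction \cite{Kad,LH}. Our second adapts the Loday--Quillen computation of reduced cyclic homology \cite[Section 2.2]{Lod}; the words containing a unit also underlie the unital cyclic homology of \cite[Section 3.1]{AT}. What we add is Theorem~\ref{thm:common}, its direct proof in terms of traces, and its use to compare models.

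No result of \cite{AT} enters the proofs. We quote only standard properties of \Ai-functors and Hochschild invariants (Subsections~\ref{subsec:conv} and~\ref{subsec:hoch}), and the graph sum that defines the CEI of one fixed cyclic category (Section~\ref{sec:cei}).

\subsection{Organization of the paper}

Section~\ref{sec:cy} fixes the definitions and describes cyclic structures by their traces. Section~\ref{sec:ext} constructs cyclic models with prescribed full subcategories. Section~\ref{sec:cei} recalls the graph sum, and Section~\ref{sec:morita} proves Theorem~\ref{thm:main}.

\subsection{Conventions and notations}\label{subsec:conv}

We follow the sign conventions of \cite{AT}. Put $|x|'=|x|-1$. A \emph{word} of length $n$ is a tensor $\bx=x_1\otimes\cdots\otimes x_n$ with letters $x_j\in\hom(X_{j-1},X_j)[1]$, and $|\bx|'=\sum_j|x_j|'$. The word is \emph{closed} if $X_0=X_n$. For the shifted degrees, the operations $\m_n$ are odd and the components $G_n$ of a functor are even. They extend to a coderivation $\widehat\m=\sum_n\widehat\m_n$ and a coalgebra map $\widehat G$ on words, and the \Ai\ equations read $\widehat\m^2=0$ and $\widehat\m\widehat G=\widehat G\widehat\m$. A category is \emph{minimal} if $\m_1=0$.

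A multilinear map is \emph{normalized} if it vanishes on all words containing a unit. Unital means strictly unital. For categories this says that
\[
\m_2(\one,x)=x,\qquad \m_2(x,\one)=(-1)^{|x|}x,
\]
and that $\m_n$ is normalized for $n\neq2$. For functors it says that $G_1(\one)=\one$ and that $G_n$ is normalized for $n\geq2$. We take all categories, including $\tw^\pi\CC$, to be small and unital, and all functors to be unital. This is no restriction on $f$ in Theorem~\ref{thm:main}. Indeed, $f$ is only used through its composite with a model, and if this composite is merely cohomologically unital it may be replaced by a homotopic unital functor \cite[Section 3.2]{LH}, \cite{Tan}.

\section{Calabi--Yau \Ai-categories}\label{sec:cy}

\subsection{Hochschild invariants}\label{subsec:hoch}

In this subsection we collect the standard facts that will be needed. On closed words of length $n$, let $t$ move the last letter to the front, with the Koszul sign, and let $N=\id+t+\cdots+t^{n-1}$. The Connes complex $C^\lambda_\bullet(\cA)$ is the space of closed words of positive length modulo the image of $\id-t$. Its differential, and the map induced by a functor, are given in Sweedler notation and with Koszul signs by
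\begin{align*}
b(x\otimes\bx)&=\sum\pm\, x\otimes\bx^{(1)}\otimes\m(\bx^{(2)})\otimes\bx^{(3)}
+\sum\pm\,\m(\bx^{(3)},x,\bx^{(1)})\otimes\bx^{(2)},\\
G_*(x\otimes\bx)&=\sum\pm\, G(\bx^{(3)},x,\bx^{(1)})\otimes\widehat G(\bx^{(2)}).
\end{align*}
In particular, if $\pr_1$ denotes the projection to length one, then on words of length $n$
\begin{equation}\label{eq:lengthone}
\pr_1\, b=\m_nN,\qquad \pr_1\, G_*=G_nN .
\end{equation}

Let $C^{red}_\bullet(\cA)$ be the reduced Hochschild complex and $B$ its Connes operator. The homologies of $C^{red}_\bullet(\cA)[[u]]$ and of $C^{red}_\bullet(\cA)((u))/uC^{red}_\bullet(\cA)[[u]]$ for $b+uB$ are denoted $HC^-_\bullet(\cA)$ and $HC^+_\bullet(\cA)$. When $\cA$ is proper, $HH_\bullet(\cA)$ carries the Mukai pairing $\langle-,-\rangle_\Muk$. Extending its chain-level version sesquilinearly in $u$ gives the higher residue pairing $\langle-,-\rangle_\hres$ on $HC^-_\bullet(\cA)$. We call a functor a \emph{Morita equivalence} if it is cohomologically fully faithful and its image split-generates. We use the following two facts.

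\begin{itemize}
\item[(H1)] There is an isomorphism $HC^+_\bullet(\cA)\cong H_\bullet(C^\lambda_\bullet(\cA))$, natural in $\cA$ \cite[Section 2.1]{Lod}, \cite{Cho}.
\item[(H2)] A Morita equivalence preserves $(\dagger)$. It induces isomorphisms on $HH_\bullet$ and $HC^\pm_\bullet$, which respect the Mukai and higher residue pairings \cite[Sections 4 and 5]{She}.
\end{itemize}

The complex $C^\lambda_\bullet(\K)$ has zero differential and basis $\one^{\otimes(2k+1)}$, $k\geq0$. Applying (H1) to the functor $\K\to\cA$ given by an object $X$, we see that $\one_X^{\otimes(2k+1)}$ corresponds to a nonzero multiple of $u^{-k}\one_X$. By (H2) we identify the Hochschild invariants of $\CC$ and $\tw^\pi\CC$.

\subsection{Cyclic structures and traces}

Let $\cA$ be minimal, with finite dimensional morphism spaces. A \emph{cyclic structure} on $\cA$ consists of perfect pairings $\langle-,-\rangle:\hom(X,Y)\otimes\hom(Y,X)\to\K$, all of one parity, such that
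\begin{align}
\langle x,y\rangle&=-(-1)^{|x|'|y|'}\langle y,x\rangle,\label{eq:skew}\\
\langle\m_n(x_0,\ldots,x_{n-1}),x_n\rangle&=(-1)^{|x_0|'(|x_1|'+\cdots+|x_n|')}\langle\m_n(x_1,\ldots,x_n),x_0\rangle.\label{eq:cyclic}
\end{align}
Its \emph{trace} is the functional $\tau_\cA(x)=\langle\one,x\rangle$ on endomorphisms. We view any functional on endomorphisms as a functional on $C^\lambda_\bullet(\cA)$ which is zero in lengths greater than one.

\begin{lem}\label{lem:trace}
\begin{itemize}
\item[(1)] If $\cA$ is cyclic, then $\tau_\cA\m_2=\langle-,-\rangle$ and $\tau_\cA\m_n=0$ for $n\geq3$. Moreover $\tau_\cA b=0$.
\item[(2)] Conversely, let $\tau$ be a homogeneous functional on the endomorphisms of $\cA$. Suppose that the pairing $\tau\m_2$ is perfect and satisfies \eqref{eq:skew}, and that $\tau\m_n=0$ for $n\geq3$. Then $\tau\m_2$ is a cyclic structure with trace $\tau$.
\end{itemize}
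\end{lem}

\begin{proof}
(1) For a closed word $\bx$ of length $n$, Equations \eqref{eq:skew} and \eqref{eq:cyclic} give
\[
\langle\one,\m_n(\bx)\rangle=(-1)^{|\bx|'}\langle\m_n(\bx),\one\rangle=\langle\m_n(\one,x_1,\ldots,x_{n-1}),x_n\rangle .
\]
This equals $\langle x_1,x_2\rangle$ if $n=2$ and vanishes otherwise. The last claim follows from \eqref{eq:lengthone} and \eqref{eq:skew}.

(2) Write $\langle-,-\rangle=\tau\m_2$ and apply $\tau$ to the \Ai\ relation for a closed word $x_0\otimes\cdots\otimes x_n$. Only the terms with outer operation $\m_2$ survive, so
\[
\langle\m_n(x_0,\ldots,x_{n-1}),x_n\rangle+(-1)^{|x_0|'}\langle x_0,\m_n(x_1,\ldots,x_n)\rangle=0 .
\]
By \eqref{eq:skew} this is \eqref{eq:cyclic}. Finally $\langle\one,x\rangle=\tau\m_2(\one,x)=\tau(x)$.
\end{proof}

\subsection{Splittings and cyclic models}\label{subsec:models}

A \emph{strong Calabi--Yau structure} on a proper category $\cT$ is a homogeneous functional $\phi$ on $H_\bullet(C^\lambda_\bullet(\cT))$ such that $\phi(\m_2(x,y))$ is a perfect pairing between the cohomologies of $\hom_\cT(X,Y)$ and $\hom_\cT(Y,X)$, for all $X$ and $Y$.

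\begin{defn}\label{def:model}
A \emph{partial model} of $(\cT,\phi)$ is a minimal cyclic category $\cA$ without zero objects, together with a cohomologically fully faithful functor $G:\cA\to\cT$ such that $G^*\phi=[\tau_\cA]$. It is a \emph{cyclic model} if the image of $G$ split-generates $\cT$.

An object $X$ of $\cT$ is \emph{admissible} if it is nonzero in the cohomology category and $\phi(\one_X^{\otimes(2k+1)})=0$ for all $k\geq1$.
\end{defn}

We stress that $G$ need not be injective on objects. Every object in its image is admissible, since $\tau_\cA$ vanishes in lengths greater than one. Excluding zero objects is harmless: in a minimal category they have no nonzero morphisms, so they do not contribute to the Hochschild complex.

Now let $\CC$ satisfy $(\dagger)$ and put $\cT=\tw^\pi\CC$. A \emph{weak Calabi--Yau structure} is a homogeneous class $\omega\in HH_\bullet(\cT)$ for which $\langle\m_2(x,y),\omega\rangle_\Muk$ is perfect on cohomology. A \emph{splitting} is an even section $s$ of the projection $HC^-_\bullet(\cT)\to HH_\bullet(\cT)$ with $\langle s(\alpha),s(\beta)\rangle_\hres=\langle\alpha,\beta\rangle_\Muk$. Through (H1), such a pair $(\omega,s)$ defines the strong Calabi--Yau structure
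\begin{equation}\label{eq:phi}
\phi_{\omega,s}(\gamma)=\mbox{the constant term of }\langle\gamma,s(\omega)\rangle_\hres,\qquad\gamma\in HC^+_\bullet(\cT).
\end{equation}
A cyclic model of $(\omega,s)$ means a cyclic model of $(\cT,\phi_{\omega,s})$.

The number $\phi_{\omega,s}(u^{-k}\one_X)$ is the coefficient of $u^k$ in $\langle\one_X,s(\omega)\rangle_\hres$. Hence, for $\omega$ of parity $d$,
\begin{equation}\label{eq:unital}
(\omega,s)\in\cM^d_\CC\quad\Longleftrightarrow\quad\mbox{the admissible objects split-generate }\cT .
\end{equation}

\begin{rmk}
In \cite{AT} the compatibility of a model with $\phi$ is phrased through strong homotopy inner products. In that language a cyclic pairing represents the class of its trace \cite[Example 2.27]{AT}. So the models used there are cyclic models in our sense, and the functions $F^\CC_{g,n}$ of Theorem~\ref{thm:main} are the ones defined in \cite[Section 5.6]{AT}.
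\end{rmk}

\section{Extension of unital cyclic models}\label{sec:ext}

Throughout this section $\cT$ is a proper category with a strong Calabi--Yau structure $\phi$ of either parity. Our goal is the following result.

\begin{thm}\label{thm:ext}
Let $(\cA_i,G_i)_{i\in I}$ be partial models of $(\cT,\phi)$ and let $O$ be a set of admissible objects; either $I$ or $O$ may be empty. Then there is a partial model $(\cB,G)$ with
\[
\Ob\cB=O\sqcup\bigsqcup_{i\in I}\Ob\cA_i ,
\]
such that $G(X)=X$ for $X\in O$, each $\cA_i$ is a full subcategory of $\cB$ with the same operations and pairing, and $G$ restricts to the given functor on $\cA_i$.
\end{thm}

The proof occupies the next three subsections. In them, a numerical subscript on $G$ always denotes a component. We call a word \emph{pure} if all of its objects belong to a single $\cA_i$.

\subsection{Relative minimal models}

We begin by ignoring the pairings.

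\begin{lem}\label{lem:minimal}
There are a minimal unital category $\cB$ with the objects above, containing each $\cA_i$ as a full subcategory, and a unital, cohomologically fully faithful functor $G:\cB\to\cT$ which extends the given functors and the inclusion of $O$.
\end{lem}

\begin{proof}
The map $G$ on objects is prescribed. If $X$ and $Y$ lie in the same $\cA_i$, so are $\hom_\cB(X,Y)$ and $G_1$. Otherwise let $\hom_\cB(X,Y)$ be the cohomology of $\hom_\cT(GX,GY)$, and let $G_1$ be a linear choice of representing cocycles. For $X\in O$ the class of $\one_X$ is nonzero, so we can arrange $G_1(\one_X)=\one_X$.

The functor equation in arity $n\geq2$ is
\begin{equation}\label{eq:functor}
G_1\m_n-\m_1^\cT G_n=U_n,
\end{equation}
where
\[
U_n=\sum_{r\geq2}\ \sum_{j_1+\cdots+j_r=n}\m^\cT_r(G_{j_1}\otimes\cdots\otimes G_{j_r})-\sum_{k=2}^{n-1}G_{n-k+1}\widehat\m_k .
\]
Suppose that $\m_k$ and $G_k$ have been defined for $k<n$, that they are unital and agree with the given maps on pure words, and that the functor equation and $\widehat\m^2=0$ hold in lengths less than $n$. Set the higher components to zero for the moment. The map $E=\widehat\m^\cT\widehat G-\widehat G\widehat\m$ is a coderivation along $\widehat G$, which vanishes in lengths less than $n$ and equals $U_n$ in length $n$. It satisfies
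\[
\widehat\m^\cT E+E\widehat\m=-\widehat G\widehat\m^2 .
\]
On words of length $n$ we have $E\widehat\m=0$, because $\widehat\m$ shortens words, while $\widehat\m^2$ takes values in length one. Thus $\m_1^\cT U_n=-G_1\widehat\m^2$. As $G_1$ is injective on cohomology, $\widehat\m^2=0$ in length $n$ and $\m_1^\cT U_n=0$.

The values of $U_n$ therefore lie in $\im G_1\oplus\im\m_1^\cT$. On pure words, the given operations and functors solve \eqref{eq:functor}, and we use them. On the other words, \eqref{eq:functor} determines $\m_n$ and $\m_1^\cT G_n$, and we obtain $G_n$ by applying a fixed linear section of $\m_1^\cT$ over its image.

It remains to check unitality on the latter words. For $n=2$ it follows from $U_2(\one,x)=G_1x$ and $U_2(x,\one)=(-1)^{|x|}G_1x$. For $n\geq3$ it suffices to see that $U_n$ is normalized. Fix a unit letter in a word of length $n$. By induction, only the two terms of $U_n$ in which this unit is an argument of $\m_2$ or $\m_2^\cT$ can be nonzero. If the unit has two neighbours $x$ and $y$, these terms cancel because
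\begin{equation}\label{eq:cancel}
\m_2(x,\one)\otimes y+(-1)^{|x|'}x\otimes\m_2(\one,y)=0 .
\end{equation}
If the word is $\one\otimes\bx$, they are $\m_2^\cT(\one,G_{n-1}(\bx))$ and $-G_{n-1}(\bx)$. If it is $\bx\otimes\one$, they are $\m_2^\cT(G_{n-1}(\bx),\one)$ and $(-1)^{|\bx|'}G_{n-1}(\bx)$. In both cases their sum is zero.
\end{proof}

\subsection{Normalizing the Calabi--Yau cocycle}

Take $(\cB,G)$ as in Lemma~\ref{lem:minimal}. Since $\cB$ is minimal, every endomorphism $x$ is a cycle in $C^\lambda_\bullet(\cB)$, and we may define
\[
\tau(x)=(G^*\phi)([x]),\qquad \langle x,y\rangle=\tau\m_2(x,y).
\]
This pairing is perfect by the Calabi--Yau condition. It satisfies \eqref{eq:skew} because $\tau$ vanishes on the boundary $b(x\otimes y)$. On $\cA_i$ the functional $\tau$ equals $\tau_{\cA_i}$, so the pairing is the given one by Lemma~\ref{lem:trace}(1).

For a functional $\varphi$ on $C^\lambda_\bullet(\cB)$, write $\varphi_n$ for its restriction to words of length $n$. Thus $\varphi_nt=\varphi_n$.

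\begin{lem}\label{lem:cocycle}
The class $G^*\phi$ is represented by a homogeneous cocycle $\varphi$ such that
\begin{quote}
$(*)$\quad $\varphi_1=\tau$, and each $\varphi_n$ with $n\geq2$ is normalized and vanishes on pure words.
\end{quote}
\end{lem}

\begin{proof}
Let $\cS\subset\cB$ be the disjoint union of the categories $\cA_i$ and of the one-object categories $\K\one_X$ for $X\in O$. Let $D\subset C^\lambda_\bullet(\cB)$ be spanned by $C^\lambda_\bullet(\cS)$ and the words containing a unit. It is a subcomplex, since the two terms of $b$ that remove a given unit letter cancel as in \eqref{eq:cancel}.

We claim that $D/C^\lambda_\bullet(\cS)$ is acyclic. Choose homogeneous bases of the morphism spaces which contain the units. The quotient is spanned by the words
\[
(x_1\otimes\one^{\otimes a_1})\otimes\cdots\otimes(x_p\otimes\one^{\otimes a_p}),\qquad p\geq1,
\]
where the $x_j$ are basis elements other than units, not all in $\cS$, and some $a_j$ is positive. Filter it by $p$. The associated graded differential consists of the terms in which $\m_2$ absorbs a unit. A string of $a\geq1$ units gives $a+1$ such terms, equal up to alternating signs. So let $P=\bigoplus_{a\geq0}\K\one^{\otimes a}$ be the complex in which $\one^{\otimes a}$ maps to $-\one^{\otimes(a-1)}$ if $a$ is even and positive, and to zero otherwise. Then $P=\K\oplus P'$, where $P'=\bigoplus_{a\geq1}\K\one^{\otimes a}$ is acyclic.

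The $p$-th graded piece of the quotient is the complex of coinvariants, for $\Z/p\Z$ rotating the blocks, of a direct sum of complexes
\[
(\K x_1\otimes P_1)\otimes\cdots\otimes(\K x_p\otimes P_p),\qquad P_j\in\{\K,P'\},
\]
each having at least one factor $P'$. These complexes are acyclic, and taking coinvariants is exact in characteristic zero. The filtration is exhaustive and bounded below, so the claim follows.

Next, $\tau$ is a cocycle on $D$. Indeed $\tau b=\tau\m_nN$ in length $n$. This vanishes for $n=2$ by \eqref{eq:skew}. For $n\geq3$ it vanishes on words containing a unit by unitality, and on pure words by Lemma~\ref{lem:trace}(1).

Now let $\varphi$ be any homogeneous cocycle representing $G^*\phi$. Then $\varphi-\tau$ vanishes on the homology of $C^\lambda_\bullet(\cS)$: for the summand $\cA_i$ because it is a partial model, and for the summand $\K\one_X$ because $X$ is admissible. By the claim, $\varphi-\tau$ vanishes on the homology of $D$. Hence $\varphi-\tau=\theta b$ on $D$, for some homogeneous functional $\theta$ on $D$. Extend $\theta$ linearly to $C^\lambda_\bullet(\cB)$ and replace $\varphi$ by $\varphi-\theta b$. The new cocycle equals $\tau$ on $D$, and $\varphi_1=\tau$ holds for every representative.
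\end{proof}

\subsection{From Calabi--Yau to cyclic}

In view of Lemma~\ref{lem:trace}(2), we want to remove $\varphi_n$ and $\tau\m_{n+1}$ for all $n\geq2$. We first describe the changes of coordinates that will be used.

Fix $n\geq2$. Let $h$ be an even map sending words of length $n$ from $X$ to $Y$ into $\hom_\cB(X,Y)[1]$, for all $X$ and $Y$. Assume that $h$ is normalized and vanishes on pure words. Let $\Psi$ be the identity on objects, with $\Psi_1=\id$, $\Psi_n=h$ and no other components. The coalgebra map $\widehat\Psi$ is invertible, and we put
\[
\widehat{\m}'=\widehat\Psi^{-1}\widehat\m\widehat\Psi,\qquad G'=G\circ\Psi,\qquad\varphi'=\varphi\circ\Psi_* .
\]
Then $\m'$ is a minimal \Ai\ structure, $\Psi:(\cB,\m')\to(\cB,\m)$ is an isomorphism, and $\varphi'$ represents $(G')^*\phi$.

The new triple again satisfies the conclusions of Lemmas~\ref{lem:minimal} and~\ref{lem:cocycle}. Indeed, nothing changes on pure words. Equation~\eqref{eq:functor} for $\Psi$ reads $\m'_k=U_k$, so $\m'$ is unital by the last paragraph of the proof of Lemma~\ref{lem:minimal}. Finally, since $h$ is normalized, $\Psi_*$ preserves the span of the words of length at least two that contain a unit.

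In low arities, \eqref{eq:functor} and \eqref{eq:lengthone} give
\begin{align}
\m'_k&=\m_k\quad(k\leq n), & \m'_{n+1}&=\m_{n+1}+\m_2(\id\otimes h+h\otimes\id)-h\,\widehat\m_2,\label{eq:gauge-m}\\
\varphi'_k&=\varphi_k\quad(k<n), & \varphi'_n&=\varphi_n+\tau hN .\label{eq:gauge-phi}
\end{align}
Also $G'_k=G_k$ for $k<n$. In particular $\tau$ and $\langle-,-\rangle$ are unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Start with the triple $(\m,G,\varphi)$ given by Lemmas~\ref{lem:minimal} and~\ref{lem:cocycle}. Let $n\geq2$, and assume that
\begin{equation}\label{eq:induction}
\varphi_k=0\quad\mbox{and}\quad\tau\m_{k+1}=0\qquad\mbox{for }2\leq k<n,
\end{equation}
which is an empty condition when $n=2$. Changes of coordinates of arity $n$ preserve \eqref{eq:induction}. We use two of them to obtain it for $k=n$ as well.

{\bf Step 1: removing $\varphi_n$.} For each object $X$ we have $\one_X\neq0$, so $\tau=\langle\one_X,-\rangle$ is nonzero on $\hom_\cB(X,X)$. Choose a homogeneous $\eta_X$ there with $\tau(\eta_X)=1$. Define
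\[
h(\bx)=-\frac1n\,\varphi_n(\bx)\,\eta_X
\]
on closed words from $X$ to $X$, and $h=0$ on words that are not closed. This map is even since $\varphi$ is homogeneous. By $(*)$ it is normalized and vanishes on pure words. As $\varphi_nN=n\varphi_n$, Equation \eqref{eq:gauge-phi} gives $\varphi'_n=0$. We may thus assume $\varphi_n=0$.

{\bf Step 2: removing $\tau\m_{n+1}$.} Consider the functional $\psi=\tau\m_{n+1}$ on closed words of length $n+1$. Since $b$ shortens words and $\varphi_2=\cdots=\varphi_n=0$, the equation $\varphi b=0$ in length $n+1$ says that $\psi N=0$. Hence the functional
\[
\chi=\frac1{n+1}\sum_{j=1}^{n}j\,\psi t^j
\qquad\mbox{satisfies}\qquad
\chi-\chi t=\frac1{n+1}\psi N-\psi=-\psi .
\]
Because $n+1\geq3$, the functional $\psi$ is normalized, and it vanishes on pure words by Lemma~\ref{lem:trace}(1). The same is then true of $\chi$. As the pairing is perfect, there is a unique even map $h$ with
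\[
\langle x_0,h(x_1,\ldots,x_n)\rangle=\chi(x_0,x_1,\ldots,x_n).
\]
It is normalized. It vanishes on pure words, since closing up a word with a letter $x_0$ introduces no new object. Taking $x_0=\one$ shows that $\tau h=0$. By \eqref{eq:skew},
\[
\tau\m_2(\id\otimes h)=\chi,\qquad\tau\m_2(h\otimes\id)=-\chi t .
\]
Equations \eqref{eq:gauge-m} and \eqref{eq:gauge-phi} now give
\[
\tau\m'_{n+1}=\psi+\chi-\chi t=0,\qquad\varphi'_n=0 .
\]
This completes the induction step.

The two steps for a given $n$ change no component of $\m$, $G$ or $\varphi$ of arity less than $n$. Each component is therefore eventually constant, and we may pass to the limit. The limiting triple still satisfies the conclusions of Lemmas~\ref{lem:minimal} and~\ref{lem:cocycle}, and it has $\varphi=\tau$ and $\tau\m_k=0$ for all $k\geq3$. By Lemma~\ref{lem:trace}(2), $\cB$ is cyclic with trace $\tau$. Thus $G^*\phi=[\tau_\cB]$, and we have already seen that the pairing restricts to the given one on each $\cA_i$.
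\end{proof}

Theorem~\ref{thm:common} is the case $O=\emptyset$, $I=\{0,1\}$.

\begin{rmk}
In odd parity, two models with the same objects need not be related by an isomorphism that is both unital and cyclic \cite[Example 3.11]{AT}. This is consistent with Theorem~\ref{thm:common}, which produces no such isomorphism. The two copies of an object remain distinct in $\cB$, so the conditions imposed on $\varphi$ by the two models concern different summands of $C^\lambda_\bullet(\cS)$ and cannot conflict.
\end{rmk}

\section{Definition of categorical enumerative invariants}\label{sec:cei}

In this section we recall the graph sum of \cite{CT}; see \cite[Section 2]{CFT} for its statement for categories, and also \cite[Section 2.3]{HY}. Let $\cA$ be a minimal cyclic category of parity $d$ satisfying $(\dagger)$, and let $s$ be a splitting. Put
\[
L=C^{red}_\bullet(\cA)[d],\qquad L_+=L[[u]],\qquad L_-=L((u))/uL_+=L[u^{-1}].
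\]

\subsection{Ribbon graph operations}\label{subsec:tcft}

A black-and-white ribbon graph $\Gamma$ with $k\geq1$ boundary cycles and $l\geq0$ white vertices defines a map
\[
\rho^\cA(\Gamma):L^{\otimes k}\to L^{\otimes l}
\]
by the following state sum \cite{Cos1,KS,WW}. Every boundary cycle is an input. The letters of the $j$-th input word are attached along the $j$-th boundary cycle, the first letter at its marked leaf and the others in all ways compatible with their order. Each side of each edge is thereby labelled by an object occurring in the input. An edge whose sides are labelled $X$ and $Y$ carries the inverse of the pairing between $\hom(X,Y)$ and $\hom(Y,X)$. A black vertex of valence $r+1$ is evaluated by $\langle\m_r(-,\ldots,-),-\rangle$. A white vertex outputs the word formed by the morphisms around it, with a unit inserted when its marking requires one. The signs depend only on the oriented graph, on $d$, and on the degrees of the morphisms.

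The chain-level Mukai pairing is one of these operations. The \emph{string vertices} $\widehat{\mathcal V}_{g,k,l}$ of \cite{CCT} are finite rational combinations of such graphs, with powers of $u$ attached to the inputs and outputs. They do not depend on $\cA$, and we fix them once and for all. They act by maps
\[
\widehat\beta^\cA_{g,k,l}=\rho^\cA(\widehat{\mathcal V}_{g,k,l}):\Sym^k(L_+[1])\to\Sym^l(L_-).
\]

\subsection{The graph sum}

A \emph{lift} of $s$ is an even operator $S=\id+uS_1+u^2S_2+\cdots$, with $S_j\in\mathsf{End}(L)$, which satisfies $(b+uB)S=Sb$ and induces $s$ on homology. Let $\pr_{>0}$ be the projection of $L((u))$ onto positive powers of $u$, and let $\langle-,-\rangle_{\mathsf{res}}$ be the coefficient of $u$ in $\langle-,-\rangle_\hres$. For $x,y\in L_-$, with $x_0$ the constant term of $x$, set
\[
\Theta(x)=Bx_0,\qquad
\Xi(x)=-u^{-1}S\,\pr_{>0}\,S^{-1}x,\qquad
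H(x,y)=-\langle S\,\pr_{>0}\,S^{-1}x,\,y\rangle_{\mathsf{res}} .
\]
Let $H^{\mathsf{sym}}$ be the graded symmetrization of $H$. Lifts exist, and for each lift there is an odd, graded skew-symmetric bilinear form $\delta$ on $L_-$ with
\begin{equation}\label{eq:delta}
[b+uB,\delta]=H-H^{\mathsf{sym}} ;
\end{equation}
see \cite[Lemmas 7.4 and 7.7]{CT}.

The sum runs over the partially directed stable graphs $\mathbb G$ of genus $g$ with one incoming and $n-1$ outgoing legs \cite[Definition 8.2]{CT}. Such a graph is connected, and has a spanning tree $T$ and an orientation of some of its edges. Each vertex has an incoming half-edge, there are no oriented cycles, and an unoriented edge joins two outputs. Place $\widehat\beta^\cA_{g',k,l}$ at each vertex of genus $g'$ with $k$ inputs and $l$ outputs, $S$ on the incoming leg, $S^{-1}$ on the outgoing legs, and the following operators on the edges:
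\[
\begin{array}{c|cc}
 & \mbox{in }T & \mbox{not in }T\\ \hline
\mbox{oriented} & \Xi & \Theta\\
\mbox{unoriented} & \delta & H^{\mathsf{sym}}
\end{array}
\]
Composing them along $\mathbb G$ gives a map $\Phi^\cA_{\mathbb G}:L_+[1]\to\Sym^{n-1}(L_-)$.

\begin{thm}[{C\u{a}ld\u{a}raru--Tu \cite[Theorem 9.1]{CT}}]\label{thm:CT}
There are rational numbers $c_{\mathbb G}$, depending only on $\mathbb G$, with the following property. Let $n\geq1$, and let $a_j\in L$ be $b$-cycles representing classes $\alpha_j$. For any lift $S$ and any $\delta$ as above,
\begin{equation}\label{eq:cei}
\langle\alpha_1u^{k_1},\ldots,\alpha_nu^{k_n}\rangle^{\cA,s}_{g,n}
=\pm\sum_{\mathbb G}c_{\mathbb G}\,\big\langle\,\Phi^\cA_{\mathbb G}(a_1u^{k_1}),\ (a_2u^{k_2})\cdots(a_nu^{k_n})\,\big\rangle .
\end{equation}
The pairing on the right is induced by the constant term of $\langle-,-\rangle_\hres$.
\end{thm}

The overall sign is a matter of convention, depending at most on $g$, $n$, the $k_j$ and the parities. Neither it nor the values of the $c_{\mathbb G}$ will play a role. The invariants extend to insertions in $HH_\bullet(\cA)[d][[u]]$ by $u$-adic continuity. For $n=0$ and $g\geq2$ they are defined by the dilaton equation, as $(2g-2)^{-1}\langle\omega u\rangle_{g,1}$, where $\omega$ is the weak Calabi--Yau class \cite[Section 1.1]{ST}.

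\section{Morita invariance of CEI}\label{sec:morita}

\subsection{Full subcategories}

We now compare the graph sums of a cyclic category and of a full subcategory.

\begin{prop}\label{prop:sub}
Let $\cB$ be a minimal cyclic category satisfying $(\dagger)$. Let $J:\cA\hookrightarrow\cB$ be the inclusion of a split-generating full subcategory, with the restricted pairing. If $s$ is a splitting of $\cA$ and $n\geq1$, then
\[
\langle\alpha_1u^{k_1},\ldots,\alpha_nu^{k_n}\rangle^{\cA,s}_{g,n}
=\langle (J_*\alpha_1)u^{k_1},\ldots,(J_*\alpha_n)u^{k_n}\rangle^{\cB,\,J_*sJ_*^{-1}}_{g,n}.
\]
\end{prop}

\begin{proof}
The subspace $L^\cA\subset L^\cB$ is preserved by $b$ and $B$. If the inputs of $\rho^\cB(\Gamma)$ lie in $L^\cA$, then all the labels in the state sum of Subsection~\ref{subsec:tcft} are objects of $\cA$. Since $\cA$ is full, the tensors at all edges and vertices are those of $\cA$. Thus $\rho^\cB(\Gamma)$ restricts to $\rho^\cA(\Gamma)$. In particular the Mukai pairing and the maps $\widehat\beta_{g,k,l}$ of $\cB$ restrict to those of $\cA$.

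By (H2), the quotient $L^\cB/L^\cA$ is acyclic for $b$. Lifting a graded complement of its cycles to a subspace $W\subset L^\cB$, we obtain
\[
L^\cB=L^\cA\oplus W\oplus bW,
\]
with $b$ injective on $W$. Choose a lift $S$ of $s$ on $L^\cA$, and extend it by
\[
S(w)=w,\qquad S(bw)=(b+uB)w,\qquad w\in W .
\]
The extension is the identity modulo $u$ and satisfies $(b+uB)S=Sb$. It induces $J_*sJ_*^{-1}$, because every homology class has a representative in $L^\cA$. For this lift, the operators $S^{\pm1}$, $\Theta$, $\Xi$, $H$ and $H^{\mathsf{sym}}$ of $\cB$ restrict to those of $\cA$.

Finally choose $\delta$ for $\cB$. Its restriction solves \eqref{eq:delta} for $\cA$, and we use it there. Now every operator placed on a graph $\mathbb G$ for $\cB$ restricts to the corresponding operator for $\cA$. Hence $\Phi^\cB_{\mathbb G}$ restricts to $\Phi^\cA_{\mathbb G}$. If we take the cycles $a_j$ in $L^\cA$, the two sums \eqref{eq:cei} agree term by term.
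\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\omega,s)\in\cM^d_\CC$, and put $\cT=\tw^\pi\CC$ and $\phi=\phi_{\omega,s}$.

(a) By \eqref{eq:unital} there is a split-generating set $O$ of admissible objects. Apply Theorem~\ref{thm:ext} to $O$, with $I=\emptyset$.

(b) If $(\cA,G)$ is a cyclic model, then by (H2) the category $\cA$ satisfies $(\dagger)$ and $G_*^{-1}sG_*$ is a splitting of it. The CEI of this model, with insertions $\gamma_j\in HH_\bullet(\CC)[d][[u]]$, are the numbers
\begin{equation}\label{eq:F}
\langle G_*^{-1}\gamma_1,\ldots,G_*^{-1}\gamma_n\rangle_{g,n}^{\cA,\;G_*^{-1}sG_*}.
\end{equation}
Given two cyclic models $(\cA_0,G_0)$ and $(\cA_1,G_1)$, let $(\cB,G)$ be the model of Theorem~\ref{thm:common}. The inclusions $J_i:\cA_i\hookrightarrow\cB$ satisfy $G\circ J_i=G_i$. Each $\cA_i$ split-generates $\cB$, since $G$ is cohomologically fully faithful and the image of $G_i$ split-generates $\cT$. By Proposition~\ref{prop:sub}, the number \eqref{eq:F} for $\cA_i$ equals the one for $\cB$, for both $i=0$ and $i=1$. This proves (b) for $n\geq1$. The case $n=0$ follows from the case $n=1$ with $\gamma_1=\omega u$.

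(c) Put $\omega'=f_*\omega$ and $s'=f_*sf_*^{-1}$. By (H2) these are a weak Calabi--Yau structure and a splitting. The classes $u^{-k}s(\alpha)$ span $HC^+_\bullet(\cT)$ and $f_*$ preserves the higher residue pairing, so \eqref{eq:phi} gives $f^*\phi_{\omega',s'}=\phi$. Hence, if $(\cA,G)$ is a cyclic model of $(\omega,s)$, then $(\cA,f\circ G)$ is a cyclic model of $(\omega',s')$. The objects in its image are admissible and split-generate, so $(\omega',s')\in\cM^d_\DD$ by \eqref{eq:unital}. By (b), we may use this model to evaluate $F^\DD_{g,n}$ on $(\omega',s')$ and $f_*\gamma_1,\ldots,f_*\gamma_n$. The resulting expression is \eqref{eq:F}.
\end{proof}

\end{document}
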